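\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qi}{\xrightarrow{\ \simeq\ }}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent{\bf #1}\ }
\newcommand{\pf}[1][proof]{\par\vspace{3mm}\noindent{\sl #1:}\ }
\newcommand{\done}{\hfill$\square$\par\vspace{3mm}}

\begin{document}

\title{A note on the Gorenstein invariants of a fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\'elix and Halperin proved that the invariant $\T(R)=\Tor^R(\Q,\Hom(R,\Q))$ is multiplicative in Sullivan extensions whose fibre has finite dimensional cohomology. They deduced a criterion for the total space of a fibration to be Gorenstein. We give a short proof, in which a single semifree resolution computes the invariant of both the fibre and the total space. The same resolution computes $\G(R)=\Ext_R(\Q,R)$, and this removes the finite type hypotheses from the criterion. The formula for $\G$ involves a completed tensor product, and an example shows that the completion is needed.
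\end{abstract}

\vspace{3mm}{\small{\bf Keywords:} Gorenstein spaces, Sullivan extensions, semifree resolutions, Poincar\'e duality.}

\vspace{8mm}

Let $k$ be a field. For graded vector spaces we put $\Hom(V,W)^n=\prod_i\Hom(V^i,W^{i+n})$ and $V^\vee=\Hom(V,k)$. An augmented differential graded algebra (dga) $R$ has the two invariants
$$\T(R)=\Tor^R(k,R^\vee)\qquad\mbox{and}\qquad \G(R)=\Ext_R(k,R).$$
For a based path connected space $X$ we take $k=\Q$, write $H(X)$ for the cohomology, and let $\T(X)$ and $\G(X)$ be the invariants of the singular cochain algebra $C^*(X)$.

\head{Definition.} A dga or a space is \emph{Gorenstein} if its invariant $\G$ has dimension one. A finite dimensional commutative graded algebra $H=k\oplus H^{\geq1}$ is a \emph{Poincar\'e duality algebra} if $H^\vee$ is a free $H$-module of rank one.

\head{Theorem 1.} Let $F\to X\to Y$ be a fibration of based path connected spaces. Assume that $H(F)$ is finite dimensional and is a nilpotent $\pi_1(Y)$-module. Then
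\begin{enumerate}
\item[(i)] $\T(X)\cong\T(Y)\otimes\T(F)$;
\item[(ii)] $\G(X)\cong\Hom(\T(F),\G(Y))$;
\item[(iii)] $X$ is Gorenstein if and only if $Y$ is Gorenstein and $H(F)$ is a Poincar\'e duality algebra.
\end{enumerate}

This is the main theorem of F\'elix and Halperin \cite[Theorem 3]{FH}, and Theorem 2 below contains its algebraic form \cite[Theorem 4]{FH}. Our statement differs from theirs in two ways. First, their assertions about $\G$ require that $H(Y)$ have finite type, or that $H(X)$ have finite type and $H^1(F)=0$. We need neither assumption.

Second, $\G(F)=\T(F)^\vee$, so the right side of (ii) is a completion of $\G(Y)\otimes\G(F)$, whereas \cite{FH} has the ordinary tensor product. Read literally, that formula is false. In Section 3 we determine exactly when it holds under the hypotheses of \cite{FH}, and give a counterexample. That section plays no part in the proof of Theorem 1.

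The idea of the proof is as follows. Let $R\to S\to A$ model the fibration, and resolve $\Hom_R(S,R)$ by a semifree $S$-module $Q$. Then $Q\otimes_RM\simeq\Hom_R(S,M)$ for every $R$-module $M$. Taking $M=k$ gives a resolution of $A^\vee$, and taking for $M$ a resolution of $R^\vee$ gives a resolution of $S^\vee$. Formula (i) is read off from the generators.

\vspace{3mm}
The prototype of (iii) is Gottlieb's theorem on fibrations of finite complexes \cite{Go}. Simply connected spaces of finite type were treated by F\'elix, Halperin and Thomas \cite[Theorem 4.3]{FHT88}, and by Murillo \cite{Mu}, whose formula already has a completed tensor product. Dwyer, Greenlees and Iyengar \cite{DGI} prove ascent of the Gorenstein condition for ring spectra. In local algebra the analogue of (ii) is the Bass series formula of Avramov, Foxby and Lescot \cite{AFL}. Our use of $Q$ is modelled on Avramov and Foxby \cite{AF}, who express the ratio of two Bass series through the Betti numbers of a relative dualizing complex.

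The module $\Hom_R(S,R)$ and the reduction of $S$ to finite rank also begin the proof in \cite[Proposition 3]{FH}. We reprove this step, without having to filter the finite rank module. The main saving comes after it. The argument of \cite{FH} passes to acyclic closures of $R$, $S$ and $A$, introduces flat quasi-isomorphisms, builds one from an inductive system of compatible sections, and finishes with a base change (Propositions 4 and 5 and Lemmas A.4 and A.5 there). All of this is replaced by the two substitutions for $M$ above. Theorem 2 uses only the elementary facts (A1)--(A3) on semifree modules recalled in the Appendix.

\section{Models of fibrations}

A commutative dga (cdga) $R$ is \emph{connected} if $R=k\oplus R^{\geq1}$. A \emph{Sullivan extension} of $R$ is a cdga inclusion $R\to R\otimes\land Z$, where $Z=Z^{\geq1}$ is the union of subspaces $0=Z(0)\subset Z(1)\subset\cdots$ with $dZ(j+1)\subset R\otimes\land Z(j)$. It makes $R\otimes\land Z$ a semifree $R$-module \cite[Lemma 14.1]{FHT}. Its \emph{fibre} is the cdga $\land Z=k\otimes_R(R\otimes\land Z)$.

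As in \cite{FH}, we pass from spaces to algebra by two classical results, in which $k=\Q$.

\begin{enumerate}
\item[(M1)] A Sullivan model of a based path connected space $X$ is joined to $C^*(X)$ by quasi-isomorphisms of augmented dga's \cite[\S\S10, 12]{FHT}. By (A4), it therefore has the same $\T$ and $\G$ as $X$.
\item[(M2)] Let $F\to X\to Y$ be a fibration of path connected spaces, and let $\land W$ be a Sullivan model of $Y$. The projection is modelled by a Sullivan extension $\land W\to\land W\otimes\land Z$ whose target is a Sullivan model of $X$. If every $H^p(F)$ is a finite dimensional nilpotent $\pi_1(Y)$-module, then $\land Z$ is a Sullivan model of $F$ \cite[Theorem 5.1]{FHTII}.
\end{enumerate}

\section{Proof of Theorem 1}

\emph{In this section $k$ is any field and $R\to S$ is a morphism of connected cdga's for which $S$ is $R$-semifree. We put $A=k\otimes_RS$ and assume $\dim H(A)<\infty$.}

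\head{Theorem 2.} There are isomorphisms of graded vector spaces
$$\T(S)\cong\T(R)\otimes\T(A)\qquad\mbox{and}\qquad\G(S)\cong\Hom(\T(A),\G(R)).$$
Moreover, $S$ is Gorenstein if and only if both $R$ and $A$ are.

\vspace{3mm}
We start with the usual splitting off of a contractible summand.

\head{Lemma 1.} Let $N$ be a semifree $R$-module which is zero in all sufficiently low degrees. Then $N$ is a direct sum of differential submodules $E\oplus I$, where $I$ is contractible and, differentials aside, $E\cong R\otimes H(k\otimes_RN)$.

\pf Put $\overline N=k\otimes_RN$. Choose in $\overline N$ a complement of the cycles, and a complement of the boundaries in the cycles. Lift them to graded subspaces $C$ and $B$ of $N$. Then $C\oplus dC\oplus B$ projects isomorphically onto $\overline N$. Since $N$ is free as a graded module and bounded below, the graded Nakayama lemma gives $N=R\otimes(C\oplus dC\oplus B)$.

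Let $I=R\otimes(C\oplus dC)$. Define an $R$-linear map $h:N\to I$ of degree $-1$ by $h(dc)=c$ for $c\in C$ and $h(C\oplus B)=0$. The morphism $dh+hd:N\to I$ is the identity on $I$. So $I$ is contractible, and the kernel $E\cong N/I$ of this morphism is a complement. \done

Fix a semifree resolution of $S$-modules
$$\varphi:Q\qi\Hom_R(S,R).$$

\head{Proposition 1.} For every $R$-module $M$ there are quasi-isomorphisms of $S$-modules
$$Q\otimes_RM\qi\Hom_R(S,M)\qquad\mbox{and}\qquad S\otimes_RM\qi\Hom_R(Q,M).$$

\pf For an $R$-module $N$ write $N^*=\Hom_R(N,R)$. The rule $(f,x,m)\mapsto f(x)m$, with the Koszul signs, defines natural morphisms
\begin{equation}\label{ev}
N^*\otimes_RM\to\Hom_R(N,M),\qquad N\otimes_RM\to\Hom_R(N^*,M).
\end{equation}
By Lemma 1, $S=E\oplus I$, with $I$ contractible and $E$ free of finite rank as a graded module. For $N=E$ the maps (\ref{ev}) are bijective, whatever the differential. For $N=I$ all four complexes are contractible. Hence for $N=S$ the maps are quasi-isomorphisms, and they are $S$-linear by naturality.

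To replace $S^*$ by $Q$ it suffices to see that $\varphi$ is a homotopy equivalence of $R$-modules. The functor $S\otimes_R-$ preserves quasi-isomorphisms, so by the second map in (\ref{ev}) the functor $\Hom_R(S^*,-)$ does too. Applying it to $\varphi$ gives $\psi:S^*\to Q$ with $\varphi\psi\sim\mathrm{id}$. Now $\varphi\psi\varphi\sim\varphi$, and $\Hom_R(Q,\varphi)$ is a quasi-isomorphism because $Q$ is $R$-semifree. Thus $\psi\varphi\sim\mathrm{id}$. \done

\pf[proof of Theorem 2] Let $V=k\otimes_SQ$, and note that $R^{\geq1}$ acts on $V$ by zero.

Take $M=k$ in Proposition 1. It says that $Q\otimes_Rk=A\otimes_SQ$ is an $A$-semifree resolution of $\Hom_R(S,k)=A^\vee$. Applying $k\otimes_A-$ gives
$$\T(A)=H(V).$$

Next take for $M$ an $R$-semifree resolution $P$ of $R^\vee$. Since $S$ is $R$-semifree,
$$Q\otimes_RP\qi\Hom_R(S,P)\qi\Hom_R(S,R^\vee)=S^\vee,$$
and $Q\otimes_RP$ is $S$-semifree. Applying $k\otimes_S-$ gives the first formula:
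$$\T(S)=H(V\otimes_RP)=H\big(V\otimes(k\otimes_RP)\big)=\T(A)\otimes\T(R).$$

For the second formula, let $K$ be an $S$-semifree resolution of $k$. Then $K\otimes_SQ$ is an $R$-semifree resolution of $V$. Proposition 1 gives $S\simeq\Hom_R(Q,R)$, and so
$$\G(S)=H\Hom_S(K,\Hom_R(Q,R))=H\Hom_R(K\otimes_SQ,R)=\Ext_R(V,R).$$
As an $R$-module $V$ is quasi-isomorphic to $H(V)=\T(A)$, a direct sum of shifted copies of $k$. Hence $\Ext_R(V,R)\cong\Hom(\T(A),\G(R))$.

This space has dimension one exactly when $\T(A)$ and $\G(R)$ both do. Finally, the second formula for the morphism $k\to A$ reads $\G(A)\cong\T(A)^\vee$. So $\dim\T(A)=1$ exactly when $A$ is Gorenstein. \done

The link with Poincar\'e duality is known (\cite[Theorem 3.6]{FHT88}, \cite[Theorem 2]{FH}). It too follows from Lemma 1.

\head{Proposition 2.} $\dim\T(A)=1$ if and only if $H(A)$ is a Poincar\'e duality algebra.

\pf Poincar\'e duality says that $H(A^\vee)$ is free of rank one over $H(A)$. Equivalently, $A^\vee$ has a resolution which is free on a single cycle. This implies $\dim\T(A)=1$.

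Conversely, let $n$ be the top degree of $H(A)$. By Lemma A.1, $A^\vee$ has a semifree resolution $N=N^{\geq-n}$. If $\dim\T(A)=1$, then Lemma 1, applied over $A$, gives a quasi-isomorphic submodule $Ae\subset N$ which is free on one element $e$. Since $\deg e\geq-n$ and $H^{-n}(Ae)\neq0$, the element $e$ has degree $-n$ and is a cycle. \done

\pf[proof of Theorem 1] Apply Theorem 2 and Proposition 2 to the extension in (M2), and use (M1). \done

\section{The uncompleted tensor product}

\emph{In this section $k=\Q$ and $F\to X\to Y$ is as in Theorem 1.}

\vspace{3mm}
Since $\G(F)=\T(F)^\vee$, Theorem 1(ii) embeds $\G(Y)\otimes\G(F)$ in $\G(X)$. In degree $n$ the embedding is
\begin{equation}\label{emb}
\bigoplus_i\G(Y)^{n+i}\otimes(\T(F)^i)^\vee\ \longrightarrow\ \prod_i\Hom(\T(F)^i,\G(Y)^{n+i}).
\end{equation}
It is bijective if $\G(Y)$ or $\G(F)$ is finite dimensional, and in particular if any one of the three spaces is Gorenstein. The next result covers both finite type hypotheses of \cite[Theorem 3]{FH}.

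\head{Proposition 3.} Suppose $H(Y)$ or $H(X)$ has finite type. Then the vector spaces $\G(X)^n$ and $(\G(Y)\otimes\G(F))^n$ are isomorphic if and only if the dimension of the latter is not countably infinite.

\pf Consider the Serre spectral sequence. If $H^{<p}(Y)$ is finite dimensional then, by nilpotence, so is $E_2^{<p,*}$. Hence so are $H^{<p}(X)$ and the kernel of $H^p(Y)\to H^p(X)$. By induction on $p$, either hypothesis implies the other.

If $H(R)$ has finite type then $R\simeq R^{\vee\vee}$, so $\G(R)=\T(R)^\vee$ by adjunction. Also $\dim\T(R)\leq\aleph_0$ by Lemma A.1. Thus in each degree $\G(X)$, $\G(Y)$ and $\G(F)$ have finite dimension or dimension $2^{\aleph_0}$. The dimension of the source of (\ref{emb}) is therefore finite, $\aleph_0$ or $2^{\aleph_0}$. In the first case (\ref{emb}) is bijective. In the other two its target has dimension $2^{\aleph_0}$. \done

We now show that the exceptional case occurs. Let $\Delta$ be a flag complex, that is, a simplicial complex in which every finite set of pairwise adjacent vertices is a simplex. Write $\Delta-\sigma$ for the full subcomplex on the vertices outside $\sigma$. Give the vertices odd positive weights $\|v\|$, each weight occurring finitely often. Define
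$$R=\Q[x_v]\,/\,(x_ux_v:\ u\neq v\mbox{ not adjacent}),\qquad \deg x_v=\|v\|+1,\quad d=0,$$
$$U=\Q\langle\xi_v\rangle\,/\,(\xi_v^2;\ \ \xi_u\xi_v+\xi_v\xi_u:\ u,v\mbox{ adjacent}),\qquad\deg\xi_v=-\|v\|.$$
The nonzero monomials $w$, taken up to sign, form a basis of $U$. Put $\|w\|=-\deg w$. Let $\In(w)$ be the set of $v$ such that the anticommutation relations can bring a letter $\xi_v$ to the front of $w$. This set is a simplex, it is empty only for $w=1$, and $\xi_vw=0$ exactly when $v\in\In(w)$.

The following is an analogue of Davis' formula for the cohomology of a Coxeter group with group ring coefficients \cite{Da}.

\head{Lemma 2.} $\displaystyle\G(R)^n\cong\prod_w\widetilde H^{\,n+\|w\|-1}(\Delta-\In(w))$.

\pf By Fr\"oberg \cite{Fr}, a quotient of a polynomial ring by quadratic monomials is Koszul. Thus the Koszul complex $R\otimes U^\vee$ is a semifree resolution of $\Q$. (Exactness is checked in each multidegree, which involves only finitely many variables.) So $\G(R)$ is the cohomology of the following complex. In degree $n$ it consists of the possibly infinite linear combinations of the $\mu\otimes w$ of degree $n$, with $\mu$ a nonzero monomial of $R$. The differential is left multiplication by $\sum_vx_v\otimes\xi_v$.

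Given $\mu\otimes w$, put $\tau=\supp\mu\cap\In(w)$. Write $\mu=x_\tau\mu_0$ and $w=\pm\xi_\tau w_0$, where $x_\tau$ and $\xi_\tau$ are the products over $\tau$. Since $\supp\mu$ is a simplex, a vertex of $\supp\mu\cap\In(w_0)$ would lie in $\In(w)$, hence in $\tau$, and this would force $w=0$. Therefore
\begin{equation}\label{adm}
\tau\cup\supp\mu_0\ \mbox{ is a simplex of }\ \Delta-\In(w_0).
\end{equation}
Conversely, (\ref{adm}) implies $\xi_\tau w_0\neq0$ and $\tau\subset\In(\xi_\tau w_0)\subset\tau\cup\In(w_0)$. So the $\mu\otimes w$ correspond bijectively to the triples $(\mu_0,w_0,\tau)$ satisfying (\ref{adm}).

Multiplication by $x_v\otimes\xi_v$ adds $v$ to $\tau$, with the exterior sign, if $v\notin\tau$ and (\ref{adm}) remains true. Otherwise it gives zero. Our complex is thus the product, over the pairs $(\mu_0,w_0)$, of the augmented cochain complexes of the simplicial complexes $\{\tau:\mbox{(\ref{adm}) holds}\}$. If $\mu_0\neq1$ this is a cone, with any vertex of $\supp\mu_0$ as apex. If $\mu_0=1$ it is $\Delta-\In(w_0)$, and a simplex of dimension $j$ contributes in degree $j+1-\|w_0\|$. \done

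\head{Example.} Let $\Delta_0$ be a point. Given a finite complex $\Delta_{i-1}$, choose a flag triangulation $\Sigma_i$ of the sphere $S^{3i}$, and in it as many vertices as $\Delta_{i-1}$ has, at pairwise edge distance at least $3$. A sufficiently fine iterated barycentric subdivision will do. Identify the chosen vertices with those of $\Delta_{i-1}$ to get $\Delta_i=\Delta_{i-1}\cup\Sigma_i$. No edge has been added between old vertices, and a new vertex is adjacent to at most one old vertex. So each $\Delta_i$ is flag, and so is $\Delta=\bigcup_i\Delta_i$. Give weight $6i+3$ to the vertices which first appear in $\Delta_i$. We claim that
\begin{equation}\label{claim}
\G(R)^{3q+1}\cong\Q\qquad\mbox{for all }q\geq1.
\end{equation}

Indeed, fix $w$, put $\sigma=\In(w)$, and write $3q+\|w\|=3i$. The spheres share no edges, so the factor of $w$ in Lemma 2 is $\prod_jH^{3i}(\Sigma_j-\sigma)$. If $\sigma$ has vertices in $\Sigma_j$, they span there a simplex or a discrete set. Then $\Sigma_j-\sigma$ has the homotopy type of a sphere with finitely many punctures, and its reduced cohomology lies in degree $3j-1\neq3i$. Hence the factor is $\Q$ if $\sigma$ has no vertex in $\Sigma_i$, and zero otherwise. Every vertex outside $\Sigma_i$ has weight greater than $6i$, while $\|w\|<3i$. So only $w=1$ contributes, which proves (\ref{claim}).

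Since $R$ has finite type and $R^1=0$, its minimal model is that of a simply connected space $Y$ with cohomology of finite type \cite[\S17]{FHT}. Take $F=S^4\vee S^4$ and $X=Y\times F$. The space $F$ is formal. The $H(F)$-module $H(F)^\vee$ has two generators of degree $-4$, and the kernel of its free cover is $\Q^3$, in degree $0$. The minimal resolution of $\Q$ has $2^j$ generators of degree $3j$ for each $j\geq0$. So $\T(F)$ has finite type and is nonzero exactly in the degrees $3q-7$, $q\geq1$. By (\ref{emb}) and (\ref{claim}),
$$(\G(Y)\otimes\G(F))^8\cong\bigoplus_{q\geq1}(\T(F)^{3q-7})^\vee,\qquad \G(X)^8\cong\prod_{q\geq1}(\T(F)^{3q-7})^\vee.$$
The first space has countable dimension and the second does not.

\section{Appendix: Semifree modules}

Modules are $\mathbb Z$-graded, with a differential of degree $1$. A module over a dga $R$ is \emph{contractible} if its identity map is $dh+hd$ for some $R$-linear $h$. It is \emph{semifree} if it is the union of submodules $0=P(0)\subset P(1)\subset\cdots$ whose successive quotients are free on bases of cycles. We use the following facts from \cite[\S6]{FHT}.

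\begin{enumerate}
\item[(A1)] Every module receives a quasi-isomorphism from a semifree module. Such a \emph{semifree resolution} computes $\Tor$ in either variable and $\Ext$ in the first.
\item[(A2)] If $P$ is semifree, then $P\otimes_R-$ and $\Hom_R(P,-)$ preserve quasi-isomorphisms.
\item[(A3)] Let $R\to S$ be a cdga morphism, let $P$ be $R$-semifree, and let $Q,K$ be $S$-semifree. Then $Q\otimes_RP$ and $K\otimes_SQ$ are $S$-semifree: multiply the bases and add the filtration degrees. If $S$ is $R$-semifree, then so is every semifree $S$-module.
\item[(A4)] $\Tor$ and $\Ext$ are unchanged by quasi-isomorphisms of modules, and by restriction of scalars along a quasi-isomorphism of dga's. Hence $\T$ and $\G$ are invariant under quasi-isomorphisms of augmented dga's.
\end{enumerate}

Propositions 2 and 3 also use two features of the standard construction in (A1).

\head{Lemma A.1.} Let $M$ be a module over a connected cdga $R$. If $H^{<m}(M)=0$, then $M$ has a semifree resolution $N=N^{\geq m}$. If $H(R)$ and $H(M)$ have at most countable dimension, then $M$ has a semifree resolution with an at most countable basis.

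\pf Map $N_0=R\otimes H(M)$ to $M$ by choosing representing cycles. Obtain $N_{j+1}\to M$ from $N_j\to M$ by adjoining free generators whose differentials represent a basis of the kernel of $H(N_j)\to H(M)$. Then $N=\bigcup_jN_j$ is a semifree resolution. In the countable case each $H(N_j)$ has at most countable dimension, by induction, which gives the second assertion.

For the first, suppose that $N_j=N_j^{\geq m}$ and that $H^m(N_j)\to H^m(M)$ is bijective, as holds for $j=0$. The new generators then have degree at least $m$. They create no new cycles of degree $m$, because their differentials are linearly independent in $H(N_j)$. So both properties pass to $N_{j+1}$. \done

\end{document}
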